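# One word at a time: a short proof of the Anick resolution for shuffle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko and Khoroshkin constructed a free resolution of the trivial module over a shuffle algebra with monomial relations. We prove their theorem by listing the basis elements of the resolution that spell a given nonempty word. There are either none or two, and in the second case the differential sends one to the other. The argument uses no preliminary lemmas and computes no kernel or homotopy. It works for arbitrary generators and over any commutative ring.

## 1. Known results and what is new

The minimal resolution of the trivial module over a monomial associative algebra is due to Green, Happel and Zacharia [GHZ] and to Anick [A]; see also Ufnarovskij [U]. Its generators are called *chains*. The main theorem of Dotsenko and Khoroshkin [DK, §4.1] is the analogue for shuffle algebras. It computes their Tor groups and gives an inversion formula for permutations avoiding consecutive patterns.

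The shortest previous proof I know is the one in [DK]. It has five steps:

1. An induction shows that no proper prefix of a $q$-chain is a $q$-chain.
2. From this, a chain has a unique factorization, so that the differential $d$ is well defined.
3. One has $d^2=0$. This is left to the reader.
4. The kernel of $d$ is spanned by monomials. This is asserted, and rests on the fact that distinct monomials cannot have the same nonzero image, which follows from step 1.
5. For each monomial in the kernel, a preimage is constructed and its left factor is checked to be a chain.

There are three other approaches to this result or its associative version.

- The preprint [DK0] proves the inversion formula by a sign-reversing involution, which is the combinatorial form of a contracting homotopy. It uses step 2, and two moves that must be checked to be well defined and mutually inverse.
- The Morse-theoretic proofs [S, JW] construct an acyclic matching on the bar resolution and apply a general reduction theorem.
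- Iyudu and Vlassopoulos [IV] compute Tor by splitting the bar complex over words and reducing each summand inductively.

**What is new** is the proof in Section 3, which replaces steps 1–5 by one observation. We separate the definition of a chain into a rule for cutting a word into blocks and a test on the blocks. We run the rule through the *whole* word, even past blocks that fail the test. Only the last two cuts can then give basis elements, and they pass or fail the test together. The statements in steps 1–5 become consequences.

The theorem itself is not new, and two ingredients are borrowed. The grading by words is standard; see [DGT, §1.1]. The cut positions are those of the "generalised Dyck path" of [IV], where they are used for the bar complex. I have not found the argument below in the literature.

Sections 2 and 3 contain the complete statement and proof. Section 4 matches our conventions with those of [DK], and Section 5 derives the consequences.

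## 2. The theorem

Let $\Bbbk$ be a commutative ring. The free shuffle algebra on one generator of degree one has a component for each finite ordered set $I$. A basis of this component consists of the *words* that list each element of $I$ once. The product of two words on disjoint sets is their concatenation.

The description is the same for arbitrary generators of positive degree. A *letter* is then a generator placed on a finite ordered set of the appropriate size. A word on $I$ is a sequence of letters whose sets partition $I$.

Let $P$ be any set of nonempty words, closed under order-preserving relabelling. Call a word **bad** if it has a factor (a consecutive subword) in $P$, and **good** otherwise. The empty word is good, and every factor of a good word is good.

The ideal generated by $P$ is spanned by the products $apb$ with $p\in P$, that is, by the bad words. So the quotient algebra $A$ has the good words as a basis, and bad words are zero in $A$.

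**Definition.** A factorization $[u_1|\cdots|u_q]$ of a word into possibly empty blocks is **greedy** if $u_1$ is a letter and, for $1\le i<q$,

$$
u_iu_{i+1}\text{ is bad, but }u_iv\text{ is good for every proper prefix }v\text{ of }u_{i+1}. \tag{1}
$$

A **$q$-chain** is a greedy factorization into $q$ good blocks. The empty factorization $[\,]$ is the only $0$-chain.

Let $C_q$ be the span of the $q$-chains, and let $K_q=C_q\boxtimes A$ be the free right $A$-module on $C_q$. A basis of $K_q$ consists of the symbols $[u_1|\cdots|u_q]\otimes\rho$, where the left factor is a chain and $\rho$ is a good word on a disjoint set of labels. We say that this symbol *spells* the word $u_1\cdots u_q\rho$. Define module maps $d\colon K_q\to K_{q-1}$ by

$$
d\bigl([u_1|\cdots|u_q]\otimes\rho\bigr)=[u_1|\cdots|u_{q-1}]\otimes u_q\rho .
$$

Let $\varepsilon\colon K_0=A\to\Bbbk$ be the augmentation onto the trivial module. It sends the empty word to $1$ and all other words to $0$.

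**Theorem.** *The sequence*

$$
\cdots\xrightarrow{\,d\,}C_2\boxtimes A\xrightarrow{\,d\,}C_1\boxtimes A\xrightarrow{\,d\,}A\xrightarrow{\,\varepsilon\,}\Bbbk\to0 \tag{2}
$$

*is an exact complex. More precisely, as a sequence of $\Bbbk$-modules it is a direct sum of copies of $0\to\Bbbk\xrightarrow{1}\Bbbk\to0$, at most one for each word.*

## 3. Proof

The map $d$ sends a basis element either to zero or to a basis element spelling the same word. So (2) is a direct sum over words. The empty word contributes the isomorphism $\varepsilon\colon\Bbbk\to\Bbbk$.

Fix a nonempty word $w$, and cut off its first letter $u_1$. Having cut off $u_i$, cut from what remains the shortest prefix $u_{i+1}$, possibly empty, that makes $u_iu_{i+1}$ bad. Two consecutive blocks cannot both be empty, so eventually there is no such prefix. At that point

$$
w=u_1\cdots u_r\,z,\qquad u_rz\text{ is good}. \tag{3}
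$$

This cutting rule is condition (1). Hence the only candidates for basis elements spelling $w$ are

$$
b_q=[u_1|\cdots|u_q]\otimes u_{q+1}\cdots u_r\,z,\qquad 0\le q\le r.
$$

If $q\le r-2$, the right factor contains the bad word $u_{r-1}u_r$. This leaves

$$
b_r=[u_1|\cdots|u_r]\otimes z
\qquad\text{and}\qquad
b_{r-1}=[u_1|\cdots|u_{r-1}]\otimes u_rz .
$$

By (3), the words $u_rz$, $u_r$ and $z$ are good. So each of these two candidates is a basis element exactly when $u_1,\dots,u_{r-1}$ are good. Thus either neither is present, or both are present and $db_r=b_{r-1}$. ∎

**Example.** Forbid the consecutive pattern $123$.

- For $w=12345$ the blocks are $1,\,23,\,4$, and $z=5$. The summand is $[1|23|4]\otimes5\mapsto[1|23]\otimes45$.
- For $w=4123$ the blocks are $4$, $123$ and the empty word. The second block is bad, so the summand is zero.

The proof never mentions labels. It therefore applies verbatim to ordinary associative algebras with monomial relations.

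## 4. Agreement with the statement in [DK]

Let $M$ be the set of bad words all of whose proper prefixes are good. For a factorization whose first block is a letter, being greedy is equivalent to

$$
u_iu_{i+1}\in M\qquad(1\le i<q). \tag{4}
$$

Clearly (4) implies (1). Conversely, assume (1) for all $i$. We only need to see that every proper prefix $v$ of $u_i$ is good. For $i=1$ it is empty, and for $i>1$ it is a factor of the good word $u_{i-1}v$.

In [DK], no pattern of $P$ contains another, and the last block of a chain is called its *tail*. The condition imposed there is that $u_iu_{i+1}$ has exactly one occurrence of a pattern, and that this occurrence is terminal. This is (4), since two distinct terminal occurrences would be nested. The differential in [DK] is our $d$.

The requirement that the blocks be good is implicit in [DK]. It is needed for their identification of $C_2$ with the span of $P$, as the factorization $[4|123]$ above shows. With this requirement, the $2$-chains are the bad words of length at least two that become good when either end letter is deleted. For patterns of length at least two, these are exactly the elements of $P$.

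Our proof also covers the literal reading, in which every greedy factorization counts as a chain. In that case $b_r$ and $b_{r-1}$ are always both present. The complex is again exact, though in general not minimal.

## 5. Consequences

The blocks of a chain are nonempty, because $u_i$ is good and $u_iu_{i+1}$ is bad. Every chain spelling a prefix of $w$ is an initial segment of the cutting (3). Therefore a word has at most one $q$-chain as a prefix, and a word is a chain in at most one way. This recovers the two preliminary lemmas of [DK], and lets us regard chains as words.

**Corollary 1.** *The resolution (2) is minimal, and $\operatorname{Tor}^A_q(\Bbbk,\Bbbk)\cong C_q$.*

*Proof.* The last block of a chain is nonempty, so it acts by zero on $\Bbbk$. Tensoring the free resolution with $\Bbbk$ over $A$ thus gives $C_\bullet$ with zero differential. ∎

The other homological result of [DK], the Golod–Shafarevich complex, is (2) truncated at $C_2\boxtimes A$.

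**Corollary 2.** *Let $a_n$ be the number of permutations of $\{1,\dots,n\}$ avoiding the consecutive patterns in $P$. Let $c_{n,q}$ be the number of permutations of $\{1,\dots,n\}$ that are $q$-chains. Then*

$$
\Bigl(\sum_{n,q\ge0}(-1)^qc_{n,q}\frac{t^n}{n!}\Bigr)\Bigl(\sum_{n\ge0}a_n\frac{t^n}{n!}\Bigr)=1 .
$$

*Proof.* The coefficient of $t^n/n!$ on the left is $\sum_{m,q}(-1)^q\binom nm c_{m,q}\,a_{n-m}$. It counts the basis elements of all the $K_q$ on $\{1,\dots,n\}$, with sign $(-1)^q$. Each nonempty permutation is spelled by none of them, or by two of opposite signs. ∎

The same count applies to ordinary words over an alphabet. It shows that the noncommutative sum of all good words has inverse $\sum_q(-1)^q\sum_{\sigma}\sigma$, where $\sigma$ runs over the $q$-chains. All coefficients of this inverse are therefore $0$ or $\pm1$. This is [IV, Corollary 4.1] and the main theorem of Gessel [G].

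Finally, the cutting (3) describes the chains without recursion. The description is a one-sided relative of the Govorov–Gruenberg formulas for Tor, recalled in [DGT, §1.1]. Let $X$ be the set of letters, let $M^k$ be the set of words that are concatenations of $k$ elements of $M$, and put $M^*=\bigcup_{k\ge0}M^k$.

**Corollary 3.** *The set of $2k$-chains is $M^k\setminus XM^*$, and the set of $(2k+1)$-chains is $XM^k\setminus M^*$.*

*Proof.* The claim is clear for the empty word. Put $W_{2k}=M^k$ and $W_{2k+1}=XM^k$, and cut a nonempty word $w$ as in (3). Group its blocks in the two ways

$$
(u_1u_2)(u_3u_4)\cdots\qquad\text{and}\qquad u_1(u_2u_3)(u_4u_5)\cdots .
$$

Each pair lies in $M$ by (4). No word has two prefixes in $M$, and the good remainders $z$ and $u_rz$ have none. Hence $w\in W_q$ exactly when $q\le r$ and $w=u_1\cdots u_q$. There are three cases.

- If $z$ is nonempty, then $w$ lies in no $W_q$ and is not a chain.
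- If $z$ and $u_r$ are both empty, then $w\in W_r\cap W_{r-1}$, so $w$ lies in both $M^*$ and $XM^*$. The block $u_{r-1}$ is bad, so $w$ is not a chain.
- If $z$ is empty and $u_r$ is not, then $w$ lies in $W_r$ and in no other $W_q$. After a bad block, the later blocks are alternately empty and bad. Since $u_r$ is neither, no block is bad, and $w$ is an $r$-chain. ∎
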